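\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\tG}{\tilde G}
\newcommand{\Hom}{\operatorname{Hom}_{\tG}}
\newcommand{\Ext}{\operatorname{Ext}^1_{\tG}}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}%
  \noindent\textbf{\boldmath\thesection. #1.}\ }

\title{INVARIANT STABLE BUNDLES OVER $X(p)$ AS ELEMENTARY MODIFICATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Introduction.}

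Let $p=6n\pm1$ be a prime greater than $5$, and let $X=X(p)$ be the modular
curve of level $p$ with its action of $G=PSL(2,\bbF_p)$. A vector bundle $E$
on $X$ is called \emph{$G$-invariant} if $g^*E\cong E$ for every $g\in G$.
Dolgachev \cite{Do} proved that \emph{the number of $G$-invariant stable
bundles with trivial determinant is $2n$ in rank $2$ and, if $p\ne7$, is
$3n^2\pm n$ in rank $3$}. For $p=7$ the second formula counts the $G$-stable
bundles, two of which are not stable. We give a short algebraic proof of these
statements (Theorems \ref{rank2} and \ref{rank3}).

The proof in \cite{Do} passes from bundles to unitary representations of the
fundamental group of the Brieskorn sphere $\Sigma(2,3,p)$, by an equivariant
form of the theorem of Narasimhan and Seshadri \cite{NS}. The two numbers are
then taken from Fintushel and Stern \cite{FS} and from Boden \cite{Bo}. Boden's
work rests in turn on the Mehta--Seshadri correspondence and on the
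Atiyah--Bott--Nitsure recursion for the cohomology of moduli of parabolic
bundles.

We use none of this, and we treat the two ranks together. In rank at most $3$,
an involution of $G$ acts on the fibre over one of its fixed points as a scalar
or as a scalar multiple of a reflection. In the second case one elementary
modification makes the action scalar, and this forces the bundle to split. So
each of our bundles is obtained from a sum of line bundles by allowing a simple
pole, in one direction, along one orbit. Its stability is decided by invariant
sections of small degree, and these are just the monomials $z^k$ and $yz^k$ in
two fixed sections. What remains is to count integer points in an interval and
in a hexagon. The proof also constructs all the bundles, which in \cite{Do} was
achieved only for $p=7$.

Several ingredients are known. Lemma \ref{lin} and Proposition \ref{pic} are in
\cite{Do}, the latter going back to Adler and Ramanan \cite{AR}, and
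Proposition \ref{stable} corresponds to Remark 3.9 and Corollary 7.2 of
\cite{Do}. Lemma \ref{split} is Grothendieck's splitting theorem for a line
with two orbifold points, with its usual proof (see \cite{GL}, \cite{MT}, and
\cite{CF} for an application to modular forms). We prove all four. Equivariant
elementary modifications were used to study fixed points in moduli spaces by
Andersen and Grove \cite{AG}. The closest algebraic work is that of Kussin,
Lenzing and Meltzer \cite{KLM}, who classify the indecomposable rank $2$
bundles on a weighted projective line with three weights, and of Dong and Ruan
\cite{DR}, who determine which of them are stable. The rank $2$ count could
also be extracted from these two papers. Finally, the idea of exploiting a
reflection at one of three branch points comes from the theory of
hypergeometric groups. The inequalities of Theorem \ref{crit} play the role of
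the interlacing condition of Beukers and Heckman \cite{BH}; see \cite{Fe} for
its relation to parabolic Higgs bundles.

\sect{Linearized bundles}
We let $\tG=SL(2,\bbF_p)$ act on $X$ through $G$. A \emph{linearized} bundle is
a vector bundle with a lift of this action which is linear on the fibres. We
take the following classical facts for granted.

\begin{itemize}
\item[(A)] The group $\tG$ is perfect and $H^2(\tG,\bbC^*)=0$. Its non-trivial
irreducible representations have dimension at least $(p-1)/2$, and for $p=7$
exactly two have dimension $3$ (\cite{Sc}).
\item[(B)] The map $X\to X/G=\bbP^1$ has three branch points, of indices
$2,3,p$. Let $D_2,D_3,D_p$ be the reduced fibres over them. The line bundle
$\omega$ of modular forms of weight $1$ is linearized, $-1\in\tG$ acts on it as
$-1$, and $f\mapsto f\,d\tau$ is an equivariant isomorphism
$\omega^2\cong K_X(D_p)$ (see \cite{Sh}, Chapters 1 and 2).
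\item[(C)] On a curve we have Serre duality, the uniqueness of the maximal
destabilizing subbundle, and the Jordan--H\"older theorem for semi-stable
bundles (see \cite{Se}).
\end{itemize}

\begin{lemma}\label{lin}
A $G$-invariant stable bundle has exactly one linearization.
\end{lemma}

\begin{proof}
The automorphisms of a stable bundle are scalars. So the pairs formed by an
element of $\tG$ and a lift of it to the bundle make up a central extension of
$\tG$ by $\bbC^*$. By (A) this extension splits, and the splitting is unique.
\end{proof}

Thus it is the same to count $G$-invariant stable bundles up to isomorphism and
to count linearized stable bundles up to equivariant isomorphism. From now on,
maps between linearized bundles are understood to be equivariant.

\begin{definition}
A linearized bundle $E$ is \emph{$G$-stable} if every $\tG$-subbundle other than
$0$ and $E$ has smaller slope than $E$.
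\end{definition}

A linearized stable bundle is $G$-stable. The dual of a $G$-stable bundle is
$G$-stable, and a $G$-stable bundle is not a direct sum of two non-zero
$\tG$-subbundles.

\sect{Line bundles}
Note first that a non-zero linearized bundle on which $-1$ acts trivially has a
non-zero invariant rational section. Indeed, take a rational section which is
regular along a free $G$-orbit and is non-zero at exactly one point of that
orbit, and add up its translates under $G$.

\begin{proposition}\label{pic}
The group of linearized line bundles is generated by a bundle $\lambda$ of
positive degree, on which $-1$ acts as $-1$. We have
\[
\calO(D_2)=\lambda^{6p},\qquad \calO(D_3)=\lambda^{4p},\qquad
\calO(D_p)=\lambda^{12},\qquad K_X=\lambda^{2p-12},
\]
and $\calO(D)=\lambda^{12p}$ for every free orbit $D$.
\end{proposition}

\begin{proof}
Consider the subgroup of line bundles on which $-1$ acts trivially. By the
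remark above it is generated by the classes of orbits. Since $X/G=\bbP^1$, all
free orbits have the same class, equal to that of $2D_2$, of $3D_3$ and of
$pD_p$. As $2,3,p$ are pairwise coprime, the abelian group with three generators
and the relations $2D_2=3D_3=pD_p$ is $\bbZ$, the generators being $3p,2p,6$.
There is no further relation, because orbits have positive degree. Let $\eta$ be
the positive generator of this subgroup. The Hurwitz formula expresses $K_X$ as
the power of $\eta$ with exponent
\[
-2\cdot 6p+3p+2\cdot2p+(p-1)\cdot6=p-6 .
\]
Hence $\omega^2=\eta^p$, and $\lambda=\omega\otimes\eta^{(1-p)/2}$ satisfies
$\lambda^2=\eta$. Since $-1$ acts on $\lambda$ as $-1$, every linearized line
bundle is a power of $\lambda$.
\end{proof}

Put $R_m=H^0(X,\lambda^m)^{\tG}$, and let $x\in R_{6p}$, $y\in R_{4p}$,
$z\in R_{12}$ be sections with divisors $D_2,D_3,D_p$. Fix a point $P\in D_2$.
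The only involution in $\tG$ is $-1$, so the stabilizer of $P$ is generated by
an element $\sigma$ with $\sigma^2=-1$. It acts on the fibre $\lambda_P$ by a
primitive fourth root of unity $\zeta$. We fix a basis of $\lambda_P$, so that
the value at $P$ of a section of $\lambda^m$ is a number.

\begin{lemma}\label{sections}
{\rm(a)} If $4\nmid m$, then $R_m=xR_{m-6p}$. In particular $R_{2p}=0$.

{\rm(b)} If $m<6p$, a non-zero element of $R_m$ is a constant multiple of $z^k$
or of $yz^k$ for some $k\ge0$. In particular it does not vanish at $P$, and
$m\equiv0$ or $4p\pmod{12}$ respectively.
\end{lemma}

\begin{proof}
(a) As $\zeta^m\ne1$, an invariant section vanishes at $P$, hence on $D_2$.

(b) The divisor of the section is a sum of orbits, and each orbit contributes
$12p$, $6p$, $4p$ or $12$ to $m$. So only $D_p$ and at most one copy of $D_3$
can occur.
\end{proof}

In rank $2$ or $3$, a proper non-zero subbundle has rank one or corank one.
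Therefore a linearized bundle $E$ of degree $0$ and rank $2$ or $3$ is
$G$-stable if and only if
\begin{equation}\label{test}
\Hom(E,\lambda^{-m})=0\quad\text{and}\quad \Hom(\lambda^m,E)=0
\qquad\text{for all } m\ge0 .
\end{equation}

\begin{proposition}\label{stable}
The $G$-stable bundles of degree $0$ and rank $r\in\{2,3\}$ which are not stable
are the bundles $W\otimes\calO_X$, where $W$ is an irreducible representation of
$\tG$ of dimension $r$. There are two of them if $(p,r)=(7,3)$, and none
otherwise.
\end{proposition}

\begin{proof}
The bundles $W\otimes\calO_X$ satisfy \eqref{test} and are not stable, and (A)
gives their number. Conversely, let $E$ be $G$-stable and not stable. It is
semi-stable, since a maximal destabilizing subbundle would be preserved by
$\tG$. Passing to the dual if necessary, we may assume that $E$ has a line
subbundle $L$ of degree $0$. Each $g^*L$ is a Jordan--H\"older factor of $E$, so
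these bundles fall into at most three isomorphism classes. A perfect group acts
trivially on a set with at most three elements. Hence $L$ is $G$-invariant, and
it is trivial by Lemma \ref{lin} and Proposition \ref{pic}. Thus
$W=H^0(X,E)\ne0$. By semi-stability a non-zero section of $E$ has no zeros, so
$W\otimes\calO_X$ is a $\tG$-subbundle of degree $0$. Since $E$ is $G$-stable,
$E=W\otimes\calO_X$ and $W$ is irreducible.
\end{proof}

\sect{Elementary modifications}
We now classify the $G$-stable bundles, starting from the action of $\sigma$ on
the fibre at $P$.

\begin{lemma}\label{split}
Let $F$ be a linearized bundle such that $\sigma$ acts on $F_P$ as a scalar.
Then $F$ is a direct sum of powers of $\lambda$.
\end{lemma}

\begin{proof}
After a twist by a power of $\lambda$, the scalar is $1$. Then $-1$ acts
trivially on $F_P$, hence on $F$, and an invariant rational section spans a line
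$\tG$-subbundle. The degrees of line subbundles are bounded above, so we may
choose a line $\tG$-subbundle of greatest degree. Twisting by its inverse, we may
assume that it is $\calO_X$; the scalar is still $1$. By induction on the rank,
$F/\calO_X$ is a sum of bundles $\lambda^m$, and $4\mid m$ for each of them.
Taking invariants under a finite group is exact, so Serre duality gives
\[
\Ext(\lambda^m,\calO_X)=H^1(X,\lambda^{-m})^{\tG}=R_{m+2p-12}^{\,*}.
\]
It suffices to show that this space is zero for each summand $\lambda^m$. Suppose
that $0\ne f\in R_{m+2p-12}$. By Lemma \ref{sections}(a), $x$ divides $f$. So
$yf/x\in R_{m-12}$ defines a non-zero map $\lambda^{12}\to F/\calO_X$. This map
lifts to $F$, because $\Ext(\lambda^{12},\calO_X)=R_{2p}^{\,*}=0$. The image of
the lift spans a line $\tG$-subbundle of positive degree, contrary to our choice.
\end{proof}

Let $r\in\{2,3\}$, let $v=(v_1,\dots,v_r)\in\bbC^r$ be non-zero, and let
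$a=(a_1,\dots,a_r)$ be integers with
\begin{equation}\label{data}
a_1\equiv\dots\equiv a_r\pmod 4,\qquad a_1+\dots+a_r=6p .
\end{equation}
The $a_i$ are then odd if $r=2$, and congruent to $2$ modulo $4$ if $r=3$. Put
$F=\lambda^{-a_1}\oplus\dots\oplus\lambda^{-a_r}$. Since $\sigma$ acts on
$F_P=\bbC^r$ as a scalar, the translates of $\bbC v$ give a well-defined line in
the fibre of $F$ at each point of $D_2$.

\begin{definition}
The bundle $E(a,v)$ is the subsheaf of $F(D_2)$ formed by the sections whose
polar parts lie in these lines.
\end{definition}

This is a linearized bundle containing $F$, and its determinant $(\det F)(D_2)$
is trivial. A map from $F$ to a line bundle extends to $E=E(a,v)$ exactly when
it kills $v$ at $P$. A map from a line bundle to $F(D_2)$ lands in $E$ exactly
when its value at $P$ is proportional to $v$. In formulas,
\begin{align}
\Hom(E,\lambda^{-m})&=\bigl\{(f_i):\ f_i\in R_{a_i-m},\ \
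   f_1(P)v_1+\dots+f_r(P)v_r=0\bigr\},\label{quot}\\
\Hom(\lambda^{m},E)&=\bigl\{(h_i):\ h_i\in R_{6p-a_i-m},\ \
   (h_1(P),\dots,h_r(P))\in\bbC v\bigr\}.\label{sub}
\end{align}

\begin{proposition}\label{normal}
Every $G$-stable bundle $E$ of degree $0$ and rank $r\in\{2,3\}$ is isomorphic to
some $E(a,v)$. If $r=2$, we can require that $a_1\equiv a_2\equiv-p\pmod4$. With
this requirement, $E$ determines $a$ up to order in both ranks.
\end{proposition}

\begin{proof}
Since $E$ is indecomposable as a linearized bundle, $\sigma^2=-1$ acts on it as a
scalar. So $\sigma$ has at most two eigenvalues $\pm c$ on $E_P$, and both occur
by Lemma \ref{split}. As $r\le3$, we may choose $c$ so that $-c$ has multiplicity
one.

Let $F\subset E$ be the sheaf of sections whose values on $D_2$ lie in the
translates of the $c$-eigenspace of $E_P$. By averaging, choose a local
coordinate $t$ at $P$ with $\sigma t=-t$, and a local frame $e_1,\dots,e_r$ of
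$E$ consisting of eigenvectors of $\sigma$ with eigenvalues $c,\dots,c,-c$. Then
$e_1,\dots,e_{r-1},te_r$ is a frame of $F$, so $\sigma$ acts on $F_P$ as the
scalar $c$. By Lemma \ref{split}, $F=\bigoplus\lambda^{-a_i}$ with
$\zeta^{-a_i}=c$. This and $\deg E=0$ give \eqref{data}, and $E=E(a,v)$, where
$v$ is the value of $te_r$ in $F_P$. If $r=2$, we are free to replace $c$ by
$-c$, which interchanges the two odd residues of $a_1$ modulo $4$.

In any presentation $E\cong E(a,v)$, the subsheaf $\bigoplus\lambda^{-a_i}$ is
the sheaf $F$ just attached to $c=\zeta^{-a_1}$. So $E$ and the residue of $a_1$
modulo $4$ determine $F$, and hence the degrees of its summands.
\end{proof}

\begin{theorem}\label{crit}
The bundle $E=E(a,v)$ is $G$-stable if and only if
\begin{itemize}
\item[(i)] $a_i>0$ and $v_i\ne0$ for all $i$;
\item[(ii)] $a_i\not\equiv a_j\pmod{12}$ for $i\ne j$;
\item[(iii)] $a_i<4p$ whenever $a_i-4p\equiv a_j\pmod{12}$ for some $j$.
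\end{itemize}
In this case its isomorphism class does not depend on $v$, and we denote it by
$E(a)$.
\end{theorem}

\begin{proof}
Let $E$ be $G$-stable. It contains $\lambda^{-a_i}$, so $a_i>0$. If $v_i=0$, the
projection $F\to\lambda^{-a_i}$ extends to $E$, contrary to \eqref{test}. This
proves (i). Next, \eqref{quot} imposes only one linear condition on the $f_i$.
Hence, for each $m\ge0$, at most one of the spaces $R_{a_i-m}$ is non-zero. If
(ii) fails for $i,j$, take $m=\min(a_i,a_j)$. Then $R_{a_i-m}$ and $R_{a_j-m}$
both contain powers of $z$. If (iii) fails for $i,j$, then $i\ne j$, and we take
$m=\min(a_i-4p,a_j)\ge0$. Then these two spaces contain monomials $yz^k$ and $z^l$
respectively. Both cases are impossible.

Conversely, assume (i)--(iii) and let $m\ge0$. We have $0<a_i<6p$, so Lemma
\ref{sections}(b) applies to all the $f_i$ and $h_i$ in \eqref{quot} and
\eqref{sub}. In particular, those which are non-zero do not vanish at $P$.

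A non-zero element of \eqref{quot} therefore has at least two non-zero
components. By (ii) their degrees are distinct modulo $12$. So one of them, $f_i$,
is proportional to $yz^k$, and the other, $f_j$, to $z^l$. Then
$a_i-4p\equiv a_j\pmod{12}$ and $a_i\ge a_i-m\ge4p$, contrary to (iii).

For a non-zero element of \eqref{sub}, the vector $(h_i(P))$ is a non-zero
multiple of $v$, so all the $h_i$ are non-zero. Their degrees are distinct modulo
$12$ by (ii), and only the residues $0$ and $4p$ are available. This is
impossible if $r=3$. If $r=2$, then $E\cong E^*$, and \eqref{sub} vanishes
because \eqref{quot} does. Thus \eqref{test} holds.

Finally, the diagonal automorphisms of $F$ act transitively on the vectors $v$
with non-zero coordinates.
\end{proof}

\sect{Rank 2 and rank 3 bundles}
It remains to count the sequences $a$. By \eqref{data}, the congruences in (ii)
and (iii) hold automatically modulo $4$, so they may be read modulo $3$.

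\begin{theorem}\label{rank2}
For every prime $p=6n\pm1>5$, the curve $X(p)$ carries exactly $2n$ isomorphism
classes of $G$-invariant stable bundles of rank $2$ with trivial determinant.
They are
\[
E_k=E(6k-p,\ 7p-6k),\qquad p/6<k<5p/6,\quad k\text{ even}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lin} and Propositions \ref{stable} and \ref{normal}, we must count
the unordered pairs with $a_1+a_2=6p$ and $a_1\equiv a_2\equiv-p\pmod4$ which
satisfy the conditions of Theorem \ref{crit}. Since $a_2\equiv-a_1\pmod3$,
condition (ii) says that the pair can be ordered, in just one way, so that
$a_1\equiv-p$ and $a_2\equiv p\pmod3$. Then $a_1-4p\equiv a_2$ and
$a_2-4p\not\equiv a_1\pmod 3$, so (i) and (iii) reduce to $0<a_1<4p$. The
congruences modulo $3$ and $4$ together mean that $a_1=6k-p$ with $k$ even, and
the inequalities become $p/6<k<5p/6$. This interval contains the integers
$n+1,\dots,5n$ if $p=6n+1$, and $n,\dots,5n-1$ if $p=6n-1$. In either case $2n$
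of them are even.
\end{proof}

\begin{theorem}\label{rank3}
For every prime $p=6n\pm1>5$, the curve $X(p)$ carries exactly $3n^2\pm n$
isomorphism classes of $G$-stable bundles of rank $3$ with trivial determinant.
They are
\[
E\bigl(2p+12s+4,\ 2p-12u-4,\ 2p+12(u-s)\bigr),\qquad
-n\le s,u\le n-1,\quad |u-s|<p/6,
\]
and $\tG$ acts on them through $G$. If $p\ne7$, the underlying bundles are
pairwise non-isomorphic, each has a unique linearization, and they are precisely
the $G$-invariant stable bundles of rank $3$ with trivial determinant. If $p=7$,
this is true after the two bundles $W\otimes\calO_X$ are removed.
\end{theorem}

\begin{proof}
We apply Proposition \ref{normal} and Theorem \ref{crit}. Condition \eqref{data}
means that $a_i=2p+4b_i$, where the $b_i$ are integers with sum $0$. Condition
(ii) says that the $b_i$ represent all three residues modulo $3$. So they can be
ordered, in just one way, as
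\[
(b_1,b_2,b_3)=(3s+1,\ -3u-1,\ 3(u-s)),\qquad s,u\in\bbZ .
\]
Since all residues occur, (iii) applies to every $i$. Thus (i) and (iii) read
$0<a_i<4p$, that is, $|b_i|<p/2$. These are the stated inequalities for $s$ and
$u$.

Among the $4n^2$ pairs with $-n\le s,u\le n-1$, exactly $2(2n-d)$ have
$|u-s|=d$, for $0<d<2n$. If $p=6n+1$ we discard the pairs with $d\ge n+1$, and
$4n^2-n(n-1)=3n^2+n$ remain. If $p=6n-1$ we discard those with $d\ge n$, and
$4n^2-n(n+1)=3n^2-n$ remain.

The element $-1$ acts trivially because the $a_i$ are even. The other assertions
follow from Lemma \ref{lin} and Proposition \ref{stable}.
\end{proof}

\begin{remark}\label{exp}
Since $v_r\ne0$, the sums $\lambda^{-a_1}\oplus\dots\oplus\lambda^{-a_j}$ with
$j<r$ are subbundles of $E(a)$. So $(-a_1,\dots,-a_{r-1},6p-a_r)$ is a sequence
of exponents of $E(a)$ in the sense of \cite{Do}. In rank $2$ we obtain
\[
0\to\lambda^{p-6k}\to E_k\to\lambda^{6k-p}\to0 .
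\]
For odd $k$ between $p/6$ and $5p/6$, the bundle $E_k$ is also stable, by Theorem
\ref{crit} and Proposition \ref{stable}. It is therefore isomorphic to some
$E_{k'}$ with $k'$ even. An element of order $p$ fixing a cusp acts on the fibre
of $\lambda$ there by a primitive $p$-th root of unity $\xi$, because
$\lambda^{12}=\calO(D_p)$. Its eigenvalues on the fibre of $E_k$ are
$\xi^{\pm6k}$. Hence $k'=p-k$, and the $2n$ bundles may also be listed as the
$E_k$ with $p/6<k<p/2$.
\end{remark}

\sect{Examples: $p=7$ and $p=11$}
For $p=7$, Remark \ref{exp} gives two bundles of rank $2$, with exponents
$(-5,5)$ and $(-11,11)$. These are the exponents obtained in \cite{Do},
Section 6, from the geometry of the Klein quartic. The four $G$-stable bundles of
rank $3$ are
\[
E(10,14,18),\quad E(6,14,22),\quad E(2,18,22),\quad E(6,10,26).
\]

For $p=11$, the four stable bundles of rank $2$, which were sought in \cite{Do},
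Section 8, are
\[
E(1,65),\quad E(7,59),\quad E(13,53),\quad E(19,47).
\]
They have exponents $(-1,1)$, $(-7,7)$, $(-13,13)$ and $(-19,19)$. The ten stable
bundles of rank $3$ correspond to the triples
\begin{gather*}
(2,22,42),\quad(2,30,34),\quad(6,22,38),\quad(6,26,34),\quad(10,14,42),\\
(10,18,38),\quad(10,26,30),\quad(14,18,34),\quad(14,22,30),\quad(18,22,26).
\end{gather*}

\end{document}
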